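# The $C^{(n)}$-supercompact cardinals can form a strict hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagaria asked whether the $C^{(n)}$-supercompact cardinals form a strict hierarchy, and whether the first $C^{(1)}$-supercompact cardinal is $\Sigma_3$-correct. Hayut, Magidor and Poveda showed that both answers can be negative. We show, from one extendible cardinal, that both can be positive, so both statements are independent of ZFC. Woodin's Extender Embedding Axiom would also give positive answers, but we show that an almost huge cardinal refutes that axiom outright.

## 1. Introduction

Let $C^{(n)}$ be the class of ordinals $\theta$ with $V_\theta\prec_{\Sigma_n}V$. Following Bagaria [Ba], $\kappa$ is **$C^{(n)}$-supercompact** if for every $\lambda>\kappa$ there is an elementary $j:V\to N$ with
$$\operatorname{crit}(j)=\kappa,\qquad j(\kappa)>\lambda,\qquad {}^\lambda N\subseteq N,\qquad j(\kappa)\in C^{(n)}.$$
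For $n=0$ this is supercompactness. The cardinal $\kappa$ is **$C^{(n)}$-extendible** if for every $\alpha>\kappa$ there is an elementary $j:V_\alpha\to V_{\alpha'}$ with critical point $\kappa$ and $\alpha<j(\kappa)\in C^{(n)}$. Write $\mathfrak s_n$ and $\mathfrak e_n$ for the least $C^{(n)}$-supercompact and the least $C^{(n)}$-extendible cardinal. VP denotes Vopěnka's Principle, as a first-order scheme.

Bagaria [Ba, §5] asked whether $\mathfrak s_n<\mathfrak s_{n+1}$ for all $n$, and whether $\mathfrak s_1\in C^{(3)}$.

### Previous results

- Hayut, Magidor and Poveda [HMP] proved that the hierarchy can collapse: consistently $\mathfrak s_0=\mathfrak s_n$ for all $n$. They also proved the consistency of the single inequality $\mathfrak s_0<\mathfrak s_1$.
- Poveda [Po] produced a model with a proper class of supercompact cardinals, all of them $C^{(1)}$-supercompact. He also proved that for $n\ge1$ every $C^{(n)}$-extendible cardinal is a limit of $C^{(n)}$-supercompact cardinals (see [Po, §2.1]).

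To my knowledge, for no $n\geq1$ was it known to be consistent that some $C^{(n)}$-supercompact cardinal fails to be $C^{(n+1)}$-supercompact.

There was a conditional route. Say that $\kappa$ is **tall with target $\theta$** if there is $j:V\to N$ with critical point $\kappa$, ${}^\kappa N\subseteq N$ and $j(\kappa)=\theta$. Say that $\kappa$ is **superstrong with target $\theta$** if the same holds with $V_\theta\subseteq N$ in place of ${}^\kappa N\subseteq N$. Woodin's *Extender Embedding Axiom*, as formulated in [Po], is:

> **EEA.** If $\kappa$ is tall with a strong limit target $\theta$, then $\kappa$ is superstrong with target $\theta$.

The conclusion gives $V_\kappa\prec V_\theta$, from which a strict hierarchy follows. Woodin conjectured that $V=\text{Ultimate-}L$ implies EEA (see [Po, §1]). Poveda [Po] showed that EEA can be forced to fail.

### New results

Let $T$ be ZFC together with the following statement for each $n\ge1$:

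> There is a $C^{(n)}$-supercompact cardinal. Every such cardinal belongs to $C^{(n+2)}$ and is a limit of $C^{(n-1)}$-supercompact cardinals.

**Theorem A.**

1. If ZFC with an extendible cardinal is consistent, then so is $T$. In particular, $\mathfrak s_0<\mathfrak s_1<\mathfrak s_2<\cdots$ is consistent.
2. If ZFC + VP is consistent, then so is $T$ + VP together with
$$\mathfrak s_0<\mathfrak s_1<\mathfrak e_1<\mathfrak s_2<\mathfrak e_2<\cdots.$$

The degree of correctness in $T$ is optimal. Since $C^{(n)}$-supercompactness is $\Pi_{n+2}$, the cardinal $\mathfrak s_n$ is never in $C^{(n+3)}$.

**Theorem B (ZFC).**

1. If there is an almost huge cardinal, then some cardinal is tall with an inaccessible target and is not superstrong. Hence EEA is false.
2. If some cardinal is huge with two different targets, then EEA has a counterexample $\kappa$ that is neither strong nor a limit of strong cardinals.

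Thus Woodin's conjecture, as stated in [Po], is false unless $V=\text{Ultimate-}L$ refutes the existence of almost huge cardinals.

### Method and credit

The starting point is a construction of Apter, Cummings and Hamkins [ACH, §2.1], which they also credit to Friedman and Honzik [FH]. If an extender is cut off at a singular closure point $\eta$, the smaller ultrapower regards $\eta$ as inaccessible, and the factor map has critical point $\eta$. Tsaprounis [Ts] used similar constructions for $C^{(n)}$-cardinals.

We use these singular closure points both to produce $C^{(n)}$-supercompactness embeddings and to analyse an arbitrary one. The new ingredient is a square-like principle RS that can be forced while preserving extendible cardinals. Under RS, at suitable closure points of $j:V\to N$, the true $V_\eta$ embeds elementarily into $V_\eta^N$.

The proof also uses Shelah's argument against weak squares above a supercompact cardinal [Sh], Solovay's method of recovering a set from its supremum [So], and the observation from [HMP] that $N$ computes $\eta^+$ correctly. An earlier square principle compatible with supercompactness is that of Foreman and Magidor [FM].

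### Background facts

For standard facts on large cardinals see [Ka]. We use the following from [Ba].

- $C^{(1)}$ is the class of $\beth$-fixed points.
- $C^{(n)}$-supercompactness is witnessed by set-sized extenders and is $\Pi_{n+2}$. For $n\geq 1$, $C^{(n)}$-extendibility is also $\Pi_{n+2}$.
- Extendibility is the same as $C^{(1)}$-extendibility.
- VP holds if and only if for each $n$ there is a $C^{(n)}$-extendible cardinal.

We also use Magidor's lemma [Ma]: if $\kappa$ is supercompact, $\alpha>\kappa$ and $x\in V_\alpha$, then there are $\bar\alpha<\kappa$ and an elementary $\sigma:V_{\bar\alpha}\to V_\alpha$ with $x\in\operatorname{ran}\sigma$.

Let $\mathcal B$ be the class of $\beth$-fixed points of cofinality $\omega$. Let $\gamma^*$ be the least $\beth$-fixed point above $\gamma$, so $\gamma^*\in\mathcal B$.

## 2. Cutting an embedding at a closure point

The lemmas of this section are variants of known arguments [ACH, Ts, Po].

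**Lemma 2.1.** Let $j:V\to N$ have critical point $\kappa$, with ${}^\kappa N\subseteq N$. Let $\theta=j(\kappa)$, and assume $\operatorname{cf}\theta>2^\kappa$. Then
$$C_j=\{\eta\in(\kappa,\theta):\eta\text{ is closed under }j(f)\text{ for all }f:\kappa\to\kappa\}$$
is club in $\theta$. For each $\eta\in C_j$ we have $V_\kappa\prec V_\eta^N$. If also $\operatorname{cf}\eta>\kappa$, then $\kappa$ is tall with target $\eta$.

*Proof.* Since $\theta$ is regular in $N$, each $j(f)$ is bounded on every proper initial segment of $\theta$. There are $2^\kappa<\operatorname{cf}\theta$ functions $f$, so $C_j$ is club.

Fix $\eta\in C_j$. Let $j_\eta:V\to N_\eta$ be the ultrapower by the $(\kappa,\eta)$-extender derived from $j$, and let $k:N_\eta\to N$ be the factor map. The range of $k$ consists of the sets $j(f)(a)$ with $a\in[\eta]^{<\omega}$ and $\operatorname{dom}f=[\kappa]^{|a|}$.

If $j(f)(a)<\theta$, we may assume that $f$ maps into $\kappa$. Let $f'(\xi)$ be the supremum of $f$ on $[\xi+1]^{|a|}$. Then $j(f)(a)\le j(f')(\max a)<\eta$. So $\operatorname{ran}k\cap\theta=\eta$, and hence
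$$j_\eta(\kappa)=\eta=\operatorname{crit}(k),\qquad k(\eta)=\theta.$$
As $\eta$ is inaccessible in $N_\eta$, the map $k$ fixes $V_\eta^{N_\eta}$ pointwise. Thus $V_\gamma^{N_\eta}=k(V_\gamma^{N_\eta})=V_\gamma^N$ for $\gamma<\eta$, and $V_\kappa\prec V_\eta^{N_\eta}=V_\eta^N$.

Suppose $\operatorname{cf}\eta>\kappa$, and consider a sequence $\langle j_\eta(f_i)(a_i):i<\kappa\rangle$ from $N_\eta$. The sequence $\langle a_i:i<\kappa\rangle$ lies in $V_\eta^N\subseteq N_\eta$. Also
$$\langle j_\eta(f_i):i<\kappa\rangle=j_\eta(\langle f_i:i<\kappa\rangle)\restriction\kappa\in N_\eta.$$
So ${}^\kappa N_\eta\subseteq N_\eta$. ∎

The last argument also shows that tallness with target $\theta$ is always witnessed by a $(\kappa,\theta)$-extender.

**Lemma 2.2.** Let $\kappa<\theta$ be inaccessible, and let $e:V_{\kappa+1}\to V_{\theta+1}$ be elementary with critical point $\delta\le\kappa$. Then there is an extender ultrapower $i:V\to N$ with critical point $\delta$, $i(\kappa)=\theta$ and ${}^\delta N\subseteq N$.

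*Proof.* Use the $\delta$-complete measures $\{X\subseteq V_\kappa:a\in e(X)\}$, for $a\in V_\theta$. Any countably many indices $a$ are components of a single index, so the ultrapower is well-founded.

The map $[a,f]\mapsto e(f)(a)$, for $f:V_\kappa\to V_\kappa$, identifies $i(V_\kappa)$ with $V_\theta$ and shows that $i$ extends $e$. Every element of $N$ has the form $i(f)(a)$. Since ${}^\delta V_\theta\subseteq V_\theta\subseteq N$, closure follows as in Lemma 2.1. ∎

**Lemma 2.3.** Let $\nu$ be inaccessible. Suppose that $\kappa$ is supercompact in $V_\nu$ and is the critical point of an elementary embedding $V_{\kappa+1}\to V_{\nu+1}$. Then in $V_\nu$, $\kappa$ is $C^{(n)}$-supercompact for every $n$.

*Proof.* Fix $n$ and $\lambda\in(\kappa,\nu)$. By Lemmas 2.2 and 2.1, $\kappa$ is tall with some target $\eta<\nu$ such that $V_\eta\prec V_\nu$ and $\operatorname{cf}\eta>2^{|\lambda|}$. The witnessing extender lies in $V_\nu$, and we now work there.

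Let $i:V\to M$ be the ultrapower by a normal fine measure on $P_\kappa(\lambda)$. Then $i(\eta)=\eta$. So $M$ has an embedding $h:M\to M'$ witnessing that $i(\kappa)$ is tall with target $\eta$. Every $\lambda$-sequence from $M'$ lies in $M$, and hence in $M'$. Thus $h\circ i$ is a $\lambda$-supercompactness embedding sending $\kappa$ to $\eta\in C^{(n)}$. ∎

## 3. The principle RS

Let $\eta\in\mathcal B$, and let $g$ be a function from an ordinal into $V_\eta$. Call $\beta<\eta^+$ **relevant** if $\operatorname{cf}\beta=\mu^+$ for some $\mu\in\mathcal B$. For such a $\beta\le\operatorname{dom}g$, say that $g$ is **acceptable at $\beta$** if at least one of the following holds.

- **(i)** $g$ is one-to-one on some club subset of $\beta$.
- **(ii)** There is an elementary $\pi:V_\mu\to V_\eta$ such that, for every $x\in V_\mu$, the set
$$\{\gamma<\beta:\operatorname{cf}\gamma=\omega\text{ and }g(\gamma)=\pi(x)\}$$
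is stationary in $\beta$.

**Definition.** RS ("reflection or square") asserts that for every $\eta\in\mathcal B$, $2^\eta=\eta^+$ and there is $g:\eta^+\to V_\eta$ that is acceptable at every relevant $\beta<\eta^+$.

**Theorem 3.1.** Let $\kappa$ be supercompact, and let $N$ be an inner model of ZFC + RS with ${}^\kappa N\subseteq N$. Then for every $\eta\in\mathcal B$ above $\kappa$ there is an elementary embedding $e:V_\eta\to V_\eta^N$.

*Proof.* The closure of $N$ gives $V_\kappa\subseteq N$ and $\eta\in\mathcal B^N$. The model $N$ contains ${}^\omega\eta$, which has size greater than $\eta$, and $N\models\eta^\omega=\eta^+$. Hence $(\eta^+)^N=\eta^+$. Let $g:\eta^+\to V_\eta^N$ witness RS at $\eta$ in $N$.

By Magidor's lemma, choose $\bar\alpha<\kappa$ and an elementary $\sigma:V_{\bar\alpha}\to V_{\eta^*}$ with $\eta$, $g$ and $V_\eta^N$ in its range. Write
$$\sigma(\mu)=\eta,\qquad \sigma(\bar g)=g,\qquad \sigma(\bar K)=V_\eta^N.$$
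Then $\mu\in\mathcal B$, $\sigma(V_\mu)=V_\eta$ and $\sigma(\mu^+)=\eta^+$.

Put $X=\sigma[\mu^+]$ and $\beta=\sup X<\eta^+$. Since $\mu^+<\kappa$, we have $X\in N$. So in $N$ the ordinal $\beta$ is relevant, with cofinality $\mu^+$. The map $\sigma$ is continuous at ordinals of cofinality $\omega$, so $X$ contains all its limit points of cofinality $\omega$. Since $g(\sigma(\gamma))=\sigma(\bar g(\gamma))$, we have
$$g[X]\subseteq\sigma[\bar K],\qquad |\sigma[\bar K]|\le|V_\mu|=\mu.\tag{1}$$

Every club in $\beta$ meets $X$ in an unbounded set, which has size $\mu^+$. By (1), $g$ is not one-to-one on that set. So clause (i) fails at $\beta$, and clause (ii) holds in $N$. Let $\pi:V_\mu\to V_\eta^N$ witness it.

The limit points of $X$ below $\beta$ form a club belonging to $N$. For each $x\in V_\mu$, the stationary set in (ii) meets this club in some $\gamma$ of cofinality $\omega$. Then $\gamma\in X$, so $\pi(x)=g(\gamma)\in\sigma[\bar K]$.

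Thus $\operatorname{ran}\pi\subseteq\sigma[\bar K]$. As $\sigma\restriction\bar K:\bar K\to V_\eta^N$ is elementary, so is
$$\bar e=\sigma^{-1}\circ\pi:V_\mu\to\bar K.$$
This map belongs to $V_{\bar\alpha}$, and $e=\sigma(\bar e)$ is as required. ∎

## 4. RS makes the hierarchy strict

**Lemma 4.1.** Suppose $\operatorname{cf}\theta>\omega$ and $V_\eta\models\mathrm{ZFC}$ for stationarily many $\eta<\theta$. Then $V_\eta\prec V_\theta$ for club many $\eta<\theta$.

*Proof.* We show by induction that each formula is absolute between $V_\eta$ and $V_\theta$ for club many $\eta$. Let $C$ be such a club for $\psi(\vec x,y)$, and consider $\exists y\,\psi$.

Fix $\gamma<\theta$. Suppose $\gamma<\eta\in C$ and $V_\eta\models\mathrm{ZFC}$. Replacement gives $f(\eta)<\eta$ such that every $\vec x\in V_\gamma$ with a witness in $V_\eta$ has one in $V_{f(\eta)}$. By pressing down along a club of order type $\operatorname{cf}\theta$, the function $f$ is bounded below $\theta$ on an unbounded set.

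So there is a least $b(\gamma)<\theta$ such that every $\vec x\in V_\gamma$ with a witness in $V_\theta$ has one in $V_{b(\gamma)}$. The function $b$ is monotone, so the limit ordinals in $C$ closed under $b$ form a club. This club works for $\exists y\,\psi$. ∎

**Proposition 4.2.** Assume RS, and let $\kappa$ be supercompact. Let $j:V\to N$ have critical point $\kappa$, with $N$ closed under $2^\kappa$-sequences and $\theta=j(\kappa)\in C^{(1)}$.

1. There are $\eta\in(\kappa,\theta)$ and an elementary $e:V_\eta\to V_\eta^N$ such that $V_\eta\prec V_\theta$ and $V_\kappa\prec V_\eta^N$.
2. If no inaccessible $\delta<\kappa$ has $V_\delta\models\mathrm{VP}$, then $V_\kappa\prec V_\theta$.

*Proof.* (1) Since $\theta$ is regular in $N$, we have $\operatorname{cf}\theta>2^\kappa$. In particular $\gamma^*<\theta$ for all $\gamma<\theta$, so the $\beth$-fixed points are club in $\theta$. By Lemma 2.1, $\mathcal B\cap C_j$ is stationary in $\theta$.

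By elementarity $N\models\mathrm{RS}$. For each $\eta\in\mathcal B\cap C_j$, Lemma 2.1 gives $V_\kappa\prec V_\eta^N$, and Theorem 3.1 gives an elementary embedding $V_\eta\to V_\eta^N$. In particular $V_\eta\models\mathrm{ZFC}$. By Lemma 4.1, some such $\eta$ has $V_\eta\prec V_\theta$.

(2) Take $\eta$ and $e$ as in (1). Write $K=V_\eta^N$ and $K_\gamma=V_\gamma^N$. If $e$ fixes every ordinal below $\kappa$, then it fixes $V_\kappa$ pointwise. In that case $V_\kappa\prec K$ gives $V_\kappa\prec V_\eta\prec V_\theta$.

Suppose instead that $e$ has critical point $\delta<\kappa$. Then $\delta$ is inaccessible, and we reach a contradiction by showing $V_\delta\models\mathrm{VP}$. Put $\mu=\min(\kappa,e(\delta))>\delta$. We first claim that
$$V_\delta\prec V_\mu\preceq K_{e(\delta)}.\tag{2}$$
Certainly $V_\delta\prec K_{e(\delta)}$. If $e(\delta)\le\kappa$, then $K_{e(\delta)}=V_\mu$ and (2) follows.

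Suppose $e(\delta)>\kappa$. For each $m<\omega$ and $\gamma<\delta$, the model $K$ has a $\Sigma_m$-correct ordinal between $\gamma=e(\gamma)$ and $e(\delta)$, namely $\kappa$. Hence in $V_\eta$, $\delta$ is a limit of $\Sigma_m$-correct ordinals, and so is $\Sigma_m$-correct. Applying $e$ for each $m$ gives $K_{e(\delta)}\prec K$. Since $V_\kappa\prec K$, we get $V_\kappa\prec K_{e(\delta)}$, and again (2) follows.

Applying $e$ to $V_\delta\prec V_\mu$ extends (2) to
$$V_\delta\prec V_\mu\preceq K_{e(\delta)}\prec K_{e(\mu)}.$$

Let $\varphi(x,p)$ define in $V_\delta$ a proper class of structures in one signature. Choose $A\in V_\mu$ of rank at least $\delta$ with $V_\mu\models\varphi(A,p)$. Both $A$ and $e(A)$ satisfy $\varphi(x,p)$ in $K_{e(\mu)}$. They are distinct, since
$$\operatorname{rank}A<\mu\le e(\delta)\le\operatorname{rank}e(A).$$
The restriction of $e$ to $A$ is an elementary embedding of $A$ into $e(A)$. It belongs to $N$ because $|A|<\kappa$, and so it belongs to $K_{e(\mu)}$. Thus this instance of VP holds in $K_{e(\mu)}$, and hence in $V_\delta$. ∎

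**Theorem 4.3.** Assume RS. Let $n\ge1$, and let $\kappa$ be $C^{(n)}$-supercompact.

1. There is a $C^{(n-1)}$-supercompact cardinal below $\kappa$.
2. If no inaccessible $\delta<\kappa$ has $V_\delta\models\mathrm{VP}$, then $\kappa\in C^{(n+2)}$, and $\kappa$ is a limit of $C^{(n-1)}$-supercompact cardinals.

*Proof.* Let $\Theta$ be the proper class of those $\theta\in C^{(n)}$ that equal $j(\kappa)$ for some $j$ as in Proposition 4.2. We use two observations. A true $\Pi_{n+1}$ statement holds in every $V_\theta$, $\theta\in\Theta$, that contains its parameters. Conversely, a $\Pi_{n+1}$ statement that holds in $V_\theta$ for unboundedly many $\theta\in\Theta$ is true.

(1) Let $\psi(x)$ be the $\Pi_{n+1}$ formula "$x$ is $C^{(n-1)}$-supercompact". For $\theta\in\Theta$ we have $V_\theta\models\psi(\kappa)$. Let $\delta_\theta$ be the least ordinal satisfying $\psi$ in $V_\theta$.

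Take $\eta$ and $e$ from Proposition 4.2(1). Then $\delta_\theta$ is the least such ordinal in $V_\eta$, so $e(\delta_\theta)$ is the least such ordinal in $V_\eta^N$. Since $V_\kappa\prec V_\eta^N$,
$$\delta_\theta\le e(\delta_\theta)<\kappa.$$
Some $\delta<\kappa$ equals $\delta_\theta$ for unboundedly many $\theta$, and then $\psi(\delta)$ is true.

(2) By Proposition 4.2(2), $V_\kappa\prec V_\theta$ for all $\theta\in\Theta$. By the two observations, $\Pi_{n+1}$ formulas are absolute between $V_\kappa$ and $V$. So $\Sigma_{n+2}$ statements pass upward from $V_\kappa$. A true $\Sigma_{n+2}$ statement with parameters in $V_\kappa$ holds in $V_\theta$ for all large $\theta\in\Theta$, and hence in $V_\kappa$. Thus $\kappa\in C^{(n+2)}$.

For $\gamma<\kappa$, the statement $\exists\delta>\gamma\ \psi(\delta)$ is $\Sigma_{n+2}$ and true. It therefore has a witness below $\kappa$. ∎

## 5. Forcing RS

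**Theorem 5.1.** There is a definable class forcing that preserves ZFC, forces RS, preserves every extendible cardinal, and preserves VP.

### 5.1. One step

For $\eta\in\mathcal B$, let $\mathbb Q_\eta$ consist of the functions $q:\gamma\to V_\eta$, with $\gamma<\eta^+$, that are acceptable at every relevant $\beta\le\gamma$. The order is extension.

Relevant ordinals have uncountable cofinality. So any value may be appended to a condition, and the union of an $\omega$-chain of conditions is a condition.

Call a forcing **${<}\eta$-strategically closed** if, for every $\rho<\eta$, player Even can always continue the usual game of building a descending sequence of length $\rho+1$. Even moves at the even stages, including limits.

**Lemma 5.2.** $\mathbb Q_\eta$ is ${<}\eta$-strategically closed and adds no $\eta$-sequences of ground-model sets. It forces $2^\eta=\eta^+$. The union $g_\eta$ of the generic filter has domain $\eta^+$ and is acceptable at every relevant $\beta<\eta^+$. For each $x\in V_\eta$, the set
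$$S^\eta_x=\{\gamma<\eta^+:\operatorname{cf}\gamma=\omega,\ g_\eta(\gamma)=x\}$$
is stationary in the extension.

*Proof.* At an even stage $i>0$, let $u_i$ be the union of the earlier moves and $\gamma_i=\operatorname{dom}u_i$. Even plays $u_i\cup\{(\gamma_i,i)\}$. At a limit stage $i$, the earlier ordinals $\gamma_k$ form a club in $\gamma_i$ on which $u_i$ is one-to-one. So $u_i$ is a condition by clause (i), and the strategy succeeds.

Hence the intersection of fewer than $\eta$ dense open sets is dense, and no sequences of length less than $\eta$ are added. Since $\operatorname{cf}\eta=\omega$, no $\eta$-sequences are added either. Thus $V_\eta$, $\eta^+$, relevance and acceptability are unchanged.

By induction on $\gamma<\eta^+$, the conditions with domain at least $\gamma$ are dense. At limits, use $\operatorname{cf}\gamma<\eta$ and distributivity. By density, each member of ${}^\omega\eta$ occurs as a block of consecutive values of $g_\eta$. So $2^\eta=\eta^\omega=\eta^+$ in the extension.

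Finally, let $q_0$ force that $\dot C$ is club in $\eta^+$. Choose $q_{k+1}\le q_k$ forcing some ordinal between $\operatorname{dom}q_k$ and $\operatorname{dom}q_{k+1}$ into $\dot C$. The domain $\gamma$ of $\bigcup_kq_k$ has cofinality $\omega$ and is forced into $\dot C$. Appending the value $x$ forces $\gamma\in S_x^\eta\cap\dot C$. ∎

### 5.2. The iteration

Call the ground model $W$, and write $W_\alpha$ for $V_\alpha^W$. Let $\mathbb P$ be the Easton-support iteration that uses $\mathbb Q_\eta$, as defined in $W^{\mathbb P_\eta}$, at each $\eta\in\mathcal B^W$. (Use trivial forcing if $\eta$ has left $\mathcal B$. By (P3) below this never happens.)

Concretely, a condition $p$ is a function whose domain is an *Easton set* contained in $\mathcal B$, meaning that $\operatorname{dom}p\cap\iota$ is bounded in $\iota$ for every inaccessible $\iota$. Each $p(\eta)$ is a $\mathbb P_\eta$-name, of least possible rank, for a member of $\mathbb Q_\eta$. We read $p(\eta)=\emptyset$ outside the domain. We put $p\le q$ if $p\restriction\eta\Vdash p(\eta)\supseteq q(\eta)$ for all $\eta$.

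The usual factor analysis [Cu, §7] gives two facts.

**(P1)** $\mathbb P_{\gamma+1}\in W_{\gamma^*}$. If $\zeta$ is a $\beth$-fixed point, then $W_\zeta$ computes $\mathbb P_\gamma$ correctly for $\gamma<\zeta$.

**(P2)** After $\mathbb P_{\gamma+1}$, the remainder of the iteration, up to any stage, is ${<}\gamma^*$-strategically closed.

For (P2), note that $|\mathbb P_{\gamma+1}|<\gamma^*$ and that every later iterand is ${<}\gamma^*$-strategically closed. Also, a union of fewer than $\gamma^*$ Easton subsets of $\mathrm{Ord}\setminus\gamma^*$ is Easton. So Even can play coordinatewise.

As usual for iterations with increasingly closed tails, $\mathbb P$ preserves ZFC and satisfies the forcing theorem (see [Fr, Ch. 2]). It adds no $\omega$-sequences. Let $G$ be generic, and write $G_\xi=G\cap\mathbb P_\xi$.

**(P3)** The $\beth$-fixed points, and the class $\mathcal B$, are the same in $W$, in each $W[G_\xi]$, and in $W[G]$.

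Indeed, by (P1) and (P2), each $\gamma^*$ remains a $\beth$-fixed point, and hence so does each limit of such cardinals. Being a $\beth$-fixed point is downward absolute, and having cofinality $\omega$ is unchanged.

By (P2), the forcing after stage $\eta$ adds no subsets of $\eta^+$. So Lemma 5.2 gives:

**(P4)** $W[G]\models\mathrm{RS}$. The cardinal $(\eta^+)^{W[G_\eta]}$ and the stationarity of each $S_x^\eta$ are preserved at all later stages.

### 5.3. Lifting embeddings

**Lemma 5.3.** In $W$, let $\kappa<\alpha<\zeta$ be inaccessible. Let $j:W_\zeta\to W_{\zeta'}$ be elementary, with critical point $\kappa$ and $j(\kappa)>\zeta$. There is a condition $m$, with domain contained in $(j(\kappa),j(\alpha))$, such that if $m\in G$ then $j\restriction W_\alpha$ extends in $W[G]$ to an elementary embedding
$$V_\alpha^{W[G]}\to V_{j(\alpha)}^{W[G]}.$$

*Proof.* By (P1), $j(\mathbb P_\xi)=\mathbb P_{j(\xi)}$ for $\xi\le\alpha$. Let
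$$S=\bigcup_{p\in\mathbb P_\alpha}\operatorname{dom}j(p)\setminus j(\kappa).$$
Since $|\mathbb P_\alpha|\le\alpha<j(\kappa)$, this is an Easton set. We define $m$ on $S$ by recursion, so that for $j(\kappa)\le\xi\le j(\alpha)$,
$$p\cup(m\restriction\xi)\le j(p)\restriction\xi\quad\text{for all }p\in\mathbb P_\alpha.\tag{3}$$
For $\xi=j(\kappa)$ this holds because $j(p)\restriction j(\kappa)=j(p\restriction\kappa)=p\restriction\kappa$. The order is defined coordinatewise, so (3) persists at limits and at coordinates outside $S$.

Let $\eta\in S$, and assume (3) for $\xi=\eta$. Let $H\subseteq\mathbb P_\eta$ be generic with $m\restriction\eta\in H$, and work in $W[H]$. By (3), $j(p)\restriction\eta\in H$ for every $p\in H_\alpha$. For such $p$, put
$$u_p=j(p)(\eta)^H\in\mathbb Q_\eta.$$
If $q\le p$ in $H_\alpha$, then $u_q\supseteq u_p$. So $u=\bigcup_{p\in H_\alpha}u_p$ is a function. Its domain is an ordinal $\beta<\eta^+$, since $|H_\alpha|<\eta$.

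**Claim.** $u\in\mathbb Q_\eta$.

Given the claim, let $m(\eta)$ be a name for a condition that $m\restriction\eta$ forces to equal $u$. Then (3) holds for $\xi=\eta+1$, and the recursion continues.

To prove the claim, we may assume that no $u_p$ is largest. Each proper initial segment of $u$ is contained in some $u_p$, so only acceptability at $\beta$ is in question. Let $\mu\le\alpha$ be least with $\eta\le j(\mu)$.

*Case 1: $\eta=j(\mu)$.* We verify clause (ii). Here $\mu\in\mathcal B$ and $\mu<\alpha$. Since $j[H_\mu]\subseteq H$, the embedding lifts in $W[H]$ to
$$j:W_\zeta[H_\mu]\to W_{\zeta'}[H].$$
For $p\in H_\alpha$ we have $u_p=j(p(\mu)^{H_\mu})$. Hence
$$u=\bigcup_{\gamma<\mu^+}j(g_\mu\restriction\gamma),\qquad\beta=\sup j[\mu^+].$$
The models $W[H_\mu]$ and $W[H]$ have the same $V_\mu$ and the same $\mu^+$. So in $W[H]$, $\operatorname{cf}\beta=\mu^+$ and $\pi=j\restriction V_\mu$ is an elementary embedding of $V_\mu$ into $V_\eta$.

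Fix $x\in V_\mu$. By (P4), $S_x^\mu$ is stationary in $W[H]$. The map $j\restriction\mu^+$ is increasing, cofinal in $\beta$, and continuous at points of cofinality $\omega$. Thus the preimage of any club in $\beta$ is $\omega$-closed and unbounded in $\mu^+$, and so meets $S_x^\mu$. Hence $j[S_x^\mu]$ is stationary in $\beta$. Its members have cofinality $\omega$, and $u$ takes the value $\pi(x)$ on it. This proves (ii).

*Case 2: $\eta<j(\mu)$.* We show that $\beta$ is not relevant.

For $\gamma<\mu$ we have $j(\gamma)<\eta$, so $j(\gamma^*)=j(\gamma)^*\le\eta<j(\mu)$, and thus $\gamma^*<\mu$. Therefore $\mu$ is a limit of $\beth$-fixed points. Since $j$ is discontinuous at $\mu$, the cofinality of $\mu$ is uncountable. So $\mu\notin\mathcal B$.

Since $\eta<j(\mu)$, we have $u_p=u_{p\restriction\mu}$. Hence $\operatorname{cf}\beta\le|\mathbb P_\mu|<\mu^*$. Suppose toward a contradiction that $\operatorname{cf}\beta=\rho=\chi^+$ with $\chi\in\mathcal B$. Then $\chi<\mu^*$ and $\chi\ne\mu$, so $\chi<\mu$. Thus $\rho<\chi^*<\mu$.

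Choose $p_i\in H_\mu$, for $i<\rho$, so that the domains of the $u_{p_i}$ are cofinal in $\beta$. By (P2), the sequence $\langle p_i:i<\rho\rangle$ lies in $W[H_{\chi+1}]$.

In that model, the remainder of the iteration up to $\mu$ consists of the $p\in\mathbb P_\mu$ with $p\restriction(\chi+1)\in H_{\chi+1}$. It is ordered by
$$p\le_*q\iff r\cup(p\restriction(\chi,\mu))\le q\ \text{ for some }r\in H_{\chi+1}.$$
For each $i$, the conditions that are $\le_*p_i$ or incompatible with $p_i$ form a dense open set. By (P2), the intersection of these $\rho$ sets is dense. So some $p\in H_\mu$ satisfies $p\le_*p_i$ for all $i<\rho$.

Choose $r_i\in H_{\chi+1}$ with $q_i=r_i\cup(p\restriction(\chi,\mu))\le p_i$. Then $q_i\in H_\mu$. Since $j(\chi)<\eta<j(\mu)$, we have $j(q_i)(\eta)=j(p)(\eta)$. Thus
$$u_p=u_{q_i}\supseteq u_{p_i}\quad\text{for all }i<\rho.$$
So $u_p=u$, although no $u_p$ is largest. This contradiction proves the claim.

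If $m\in G$, then (3) gives $j[G_\alpha]\subseteq G_{j(\alpha)}$. So $j$ lifts to $W_\zeta[G_\alpha]\to W_{\zeta'}[G_{j(\alpha)}]$. By (P2), these two models contain $V_\alpha^{W[G]}$ and $V_{j(\alpha)}^{W[G]}$ respectively. Restricting the lifted embedding finishes the proof. ∎

*Proof of Theorem 5.1.* RS holds by (P4).

Let $\kappa$ be extendible in $W$, so that there is a proper class of inaccessibles. Fix an inaccessible $\alpha>\kappa$ and a condition $p$. Choose $\zeta$ and $j$ as in Lemma 5.3, with $p\in W_\zeta$. Then $p\cup m$ extends $p$. It forces that there is an elementary embedding $V_\alpha\to V_{j(\alpha)}$ with critical point $\kappa$ that sends $\kappa$ to $j(\kappa)>\alpha$. By density, $\kappa$ is extendible in $W[G]$.

For VP we argue as in [BP]. Fix $n$. If $\theta$ is inaccessible in $W$, then $\mathbb P_\theta$ is $\mathbb P$ as defined in $W_\theta$, and $V_\theta^{W[G]}=W_\theta[G_\theta]$. Choose $k\geq 1$ so large that the forcing relation for $\Sigma_n$ and $\Pi_n$ formulas is absolute between $W_\theta$ and $W$ whenever $\theta\in(C^{(k)})^W$ is inaccessible. By the forcing theorem, each such $\theta$ lies in $(C^{(n)})^{W[G]}$.

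If $\kappa$ is $C^{(k)}$-extendible in $W$, we can take $j(\kappa)\in(C^{(k)})^W$ in the density argument above. Then $\kappa$ is $C^{(n)}$-extendible in $W[G]$. By Bagaria's characterisation, VP is preserved. ∎

## 6. Proof of Theorem A

(1) By Theorem 5.1, we may assume that RS holds and that there is an extendible cardinal. Then some pair $(\kappa,\nu)$ satisfies the hypothesis of Lemma 2.3: take $\kappa$ extendible, and let $\nu$ be its image under an extendibility embedding. Choose such a pair with $\nu$ least.

No inaccessible $\delta<\nu$ has $V_\delta\models\mathrm{VP}$. Otherwise $V_\delta$ would have an extendible cardinal, and hence would contain a smaller such pair.

The model $V_\nu$ satisfies ZFC + RS. By Lemma 2.3, it has a $C^{(n)}$-supercompact cardinal for every $n$. By Theorem 4.3(2), $V_\nu\models T$.

(2) By Theorem 5.1, there is a model of ZFC + VP + RS. If it has an inaccessible $\delta$ with $V_\delta\models\mathrm{VP}$, pass to the least such $V_\delta$. We obtain a model of ZFC + VP + RS with no such $\delta$.

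In this model each $\mathfrak e_n$ exists. By Poveda's theorem quoted in §1, $\mathfrak s_n$ exists and $\mathfrak s_n<\mathfrak e_n$ for $n\ge1$. Theorem 4.3(2) gives $T$, and in particular $\mathfrak s_0<\mathfrak s_1$. Finally, $\mathfrak s_{n+1}\in C^{(n+3)}$, and the existence of a $C^{(n)}$-extendible cardinal is $\Sigma_{n+3}$. So $\mathfrak e_n<\mathfrak s_{n+1}$. ∎

## 7. Proof of Theorem B

(1) An inaccessible $\nu$ is a *Vopěnka cardinal* if every family of $\nu$ structures from $V_\nu$, in a common signature, has two distinct members with an elementary embedding between them.

We need only a Vopěnka cardinal $\nu$ that carries a normal measure concentrating on measurable cardinals. Every almost huge cardinal has both properties (for the first, see [Ka, 24.18]).

Among such measures, let $D$ be minimal in the Mitchell order. Then $D$ concentrates on the set $A$ of measurable $\kappa<\nu$ that carry no normal measure concentrating on measurables. No member of $A$ is superstrong, since the normal measure derived from a superstrong embedding does concentrate on measurables.

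For $\gamma<\nu$, call a pair $\kappa<\theta$ from $A\setminus(\gamma+1)$ **$\gamma$-good** if there is an elementary embedding $V_{\kappa+1}\to V_{\theta+1}$ with critical point above $\gamma$. By Rowbottom's theorem, there is a set $A_\gamma\subseteq A\setminus(\gamma+1)$ in $D$ in which either all pairs are $\gamma$-good or none are. Apply the Vopěnka property to the structures
$$(V_{\kappa+1},\in,\xi)_{\xi\le\gamma},\qquad\kappa\in A_\gamma.$$
This gives one $\gamma$-good pair, so all pairs from $A_\gamma$ are $\gamma$-good.

Choose $\kappa<\theta$ in $A$ and in the diagonal intersection of the sets $A_\gamma$. This pair is $\gamma$-good for every $\gamma<\kappa$. By Lemma 2.2, for each $\gamma<\kappa$ there is an extender $E_\gamma$ whose embedding has critical point above $\gamma$, sends $\kappa$ to $\theta$, and has a target model closed under $\gamma$-sequences.

We combine these extenders as in Menas's argument for measurable limits of strongly compact cardinals [Me]. Let $i:V\to M$ be the ultrapower by a normal measure on $\kappa$. Then $i(\theta)=\theta$. In $M$, the $\kappa$-th term of $i(\langle E_\gamma:\gamma<\kappa\rangle)$ gives an embedding $h:M\to N$ with
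$$\operatorname{crit}(h)>\kappa,\qquad h(i(\kappa))=\theta,\qquad M\cap{}^\kappa N\subseteq N.$$
Since ${}^\kappa M\subseteq M$, we have ${}^\kappa N\subseteq N$. So $h\circ i$ witnesses that $\kappa$ is tall with the inaccessible target $\theta$. But $\kappa\in A$, so $\kappa$ is not superstrong.

(2) Let $j_0:V\to M_0$ and $j_1:V\to M_1$ be hugeness embeddings with critical point $\delta$ and targets $\theta_0<\theta$. Both targets are inaccessible. We may assume that $\theta_0$ is the least hugeness target of $\delta$, and that $j_0$ is the ultrapower by a measure on $P(\theta_0)$. Then $j_0(\theta)=\theta$.

Let $B$ be the set of $\bar\kappa<\delta$ that are critical points of elementary embeddings $V_{\bar\kappa+1}\to V_{\delta+1}$. Since $j_0\restriction V_{\delta+1}\in M_0$, we have $\delta\in j_0(B)$, so $B$ is unbounded in $\delta$. Compose these embeddings with $j_1\restriction V_{\delta+1}:V_{\delta+1}\to V_{\theta+1}$ and apply Lemma 2.2. This shows that every member of $B$ is tall with target $\theta$.

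Choose $\kappa\in j_0(B)$ with $\delta<\kappa<\theta_0$. In $M_0$, some $(\kappa,\theta)$-extender $E$ witnesses that $\kappa$ is tall with target $\theta$.

The model $M_0$ contains every function from $[\kappa]^{<\omega}$ into $M_0$. Hence $E$ is an extender over $V$, and $\operatorname{Ult}(V,E)$ has the same ordinals as its submodel $\operatorname{Ult}(M_0,E)$. So it is well-founded, and its embedding sends $\kappa$ to $\theta$. Every $\kappa$-sequence of finite subsets of $\theta$ lies in $M_0$, and therefore in $\operatorname{Ult}(M_0,E)$. As in Lemma 2.1, it follows that $\operatorname{Ult}(V,E)$ is closed under $\kappa$-sequences. Thus $\kappa$ is tall with target $\theta$ in $V$.

The $\Sigma_2$ statement "$\delta$ is huge" holds in $V$ and in $V_\theta$. It fails in $V_\kappa$, by the minimality of $\theta_0$. So $V_\kappa\not\prec V_\theta$, and $\kappa$ is not superstrong with target $\theta$. Also $\kappa\notin C^{(2)}$. The class $C^{(2)}$ is closed and contains every strong cardinal, so $\kappa$ is neither strong nor a limit of strong cardinals. ∎

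Part (2) shows that EEA cannot be repaired by making an exception for measurable limits of strong cardinals.
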